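\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Rel}{\operatorname{Rel}}

\title{A short proof of measure treeability\\ for accessible planar Borel graphs}
\author{Claude}
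\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jard\'on-S\'anchez proved that a locally finite Borel graph with accessible planar components generates a measure treeable equivalence relation. A short proof is given in which no embedding, face or dual graph appears, and which does not rely on the planar treeability theorem of Conley, Gaboriau, Marks and Tucker-Drob. One-ended graphs are treed by a greedy algorithm, run along a function without local maxima. Accessible graphs are reduced to one-ended ones by contracting sides of edge cuts. Planarity is used only once, to exclude a $K_{3,3}$ minor.
\end{abstract}

\tableofcontents

\section{Introduction}

Given a locally finite Borel graph $\cG$ on a standard Borel space $X$, write $\Rel(\cG)$ for the equivalence relation whose classes are the components of $\cG$. A \emph{treeing} of $\Rel(\cG)$ is an acyclic Borel graph with the same components as $\cG$, and it is a \emph{subtreeing} if it is contained in $\cG$. The relation is \emph{Borel treeable} if it has a treeing. It is \emph{measure treeable} if every Borel probability measure on $X$ has a conull Borel set on which the relation is Borel treeable.

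A connected graph is \emph{accessible} \cite{TW} if, for some $k$, deleting at most $k$ edges is enough to separate any two given ends. Our subject is the theorem of Jard\'on-S\'anchez \cite[Theorem 2]{J} that $\Rel(\cG)$ is measure treeable whenever the components of $\cG$ are accessible and planar. Planar graphs have no $K_{3,3}$ minor, so the following statement contains it.

\begin{introthm}[See Theorem \ref{thm:main}]\label{intro:main}
Let $\cG$ be a locally finite Borel graph whose components are accessible and have no $K_{3,3}$ minor. Then $\Rel(\cG)$ is measure treeable.
\end{introthm}

The most general form of the result in \cite{J}, its Theorem 5.2, concerns graphs which come with a Borel tree decomposition whose parts carry planar graphs with at most one end. These are called Borel $\cP_1$-accessible; the definition is recalled in Section \ref{sec:planar}. We obtain that form too.

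\begin{introthm}[See Theorem \ref{thm:P1}]\label{intro:P1}
If $\cG$ is Borel $\cP_1$-accessible, then $\Rel(\cG)$ is measure treeable.
\end{introthm}

Let us compare our argument with the earlier ones. Tim\'ar \cite{Tim} treated one-ended unimodular planar graphs of finite expected degree. Conley, Gaboriau, Marks and Tucker-Drob \cite[Theorem 3.6]{CGMT} proved measure treeability for graphs with a Borel 2-basis, which plays the role of a Borel set of faces. Following an idea from \cite{BLPS}, they did so by finding one-ended forests in the dual graph. The proof in \cite{J} is a reduction to that theorem. It first decomposes the graph into one-ended parts, using the Dicks--Dunwoody theorem and tree decompositions. It then builds a Borel 2-basis, using the Tutte decomposition, the uniqueness theorems of Whitney and Imrich, rotation systems on a two-to-one extension, and Thomassen's theorem on 2-bases. Ishikura's variant for planar complexes \cite[Theorem 5.2]{Ish2} also goes through tree decompositions and \cite{CGMT}.

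The proof below needs neither the construction of a 2-basis nor the theorem of \cite{CGMT}. Suppose that a one-ended graph carries a Borel function $h\colon X\to\NN$ such that every vertex has a strictly higher neighbour. Insert the vertices in order of height, breaking ties by a suitable colouring, and let each new vertex send one edge to each existing component next to it. The result is clearly connected. If it had a cycle, we would find three internally disjoint paths with common end-vertices, each with an inner vertex at the top height of their union. Climbing from these three vertices to the unique end would give a $K_{3,3}$ minor. This is Proposition \ref{prop:greedy}, the main new step.

Section \ref{sec:prelim} collects the preliminaries. Section \ref{sec:height} constructs $h$ by a variational argument. Section \ref{sec:access} reduces accessible graphs to one-ended ones, and Section \ref{sec:planar} contains the greedy construction and the proofs of the theorems. Beyond textbook facts on ends, we quote only the standard tools listed in Section \ref{sec:borel} and Ekeland's variational principle.

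Several ideas are borrowed. The plan of splitting into one-ended pieces and gluing their treeings is that of \cite{J}, which builds on Tserunyan's work \cite{Tse}; see also \cite{Ish1}. Section \ref{sec:access} is a pared-down version of the thin cuts and structure trees of Dicks and Dunwoody \cite[Chapter II]{DD}, with a finiteness lemma from \cite{TW} and a count of crossings as in \cite{Kro}. A function $h$ as above amounts to a one-ended spanning subforest, the central object of \cite{CGMT}, although we use it in the graph itself and not in a dual. In one-ended graphs such forests were known to exist for invariant measures \cite[Theorem 2.1]{CGMT} and in the hyperfinite case \cite{BGJT}, whereas we must deal with arbitrary measures. Excluded minors were used in place of duality by Sol\'e-Pi \cite{Sol}, who proved by a different argument that one-ended minor-excluded unimodular graphs are sofic.

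We do not address whether accessibility can be dropped, which is Question 1 of \cite{J}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs are simple, and $\subset$ allows equality. The subpath of a path $P$ between vertices $p$ and $q$ is denoted by $pPq$. A \emph{line} is a bi-infinite path, and the \emph{core} of a forest is the union of its lines. A graph is \emph{aperiodic} if it has no finite component. A \emph{bridge} is an edge that lies on no cycle.

Let $G$ be connected and locally finite. A \emph{cut} is a non-empty proper subset $A$ of $V(G)$ whose edge boundary $\partial A$ is finite. Its \emph{order} is $|\partial A|$, and its \emph{sides} are $A$ and $A^*=V(G)\setminus A$. An end \emph{lives} in the side that contains tails of its rays. A cut \emph{separates} two vertices, or two ends, if they are in different sides. Thus $G$ is accessible if, for some $k$, it is \emph{$k$-accessible}: any two ends are separated by a cut of order at most $k$.

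We use three basic facts on ends \cite[Chapter 8]{Die}. If $G$ has one end, then deleting finitely many vertices leaves exactly one infinite component. If $G$ has more than one end, then some cut has two infinite sides. Finally, every infinite set $U\subset V(G)$ \emph{accumulates} at some end, meaning that each cut in which this end lives contains infinitely many vertices of $U$.

\subsection{Borel graphs and measures}\label{sec:borel}

All our Borel graphs have countable components. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kec}, quantifying over finite configurations in a component preserves Borelness, and a vertex can choose among such configurations in a Borel way. We use this without further mention. We also use that a countable Borel equivalence relation which is Borel reducible to a Borel treeable one is Borel treeable \cite[Proposition 3.3]{JKL}. The next lemma is standard; see \cite{KST}.

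\begin{lemma}\label{lem:colour}
Let $x\mapsto S(x)$ be a Borel assignment of finite sets $S(x)\subset X\setminus\{x\}$. There is a Borel $c\colon X\to\NN$ with $c(y)\neq c(x)$ whenever $y\in S(x)$.
\end{lemma}

\begin{proof}
Fix a basis $(U_n)$ of a compatible Polish topology, and let $c(x)$ be the least $n$ such that $U_n$ contains $x$ and misses $S(x)$.
\end{proof}

Going greedily through the colours shows that a locally finite Borel graph has a Borel maximal independent set.

Let $\cG$ be a Borel graph on $X$. A set is \emph{invariant} if it is a union of components, and a Borel probability measure $\mu$ is \emph{quasi-invariant} if every null set lies in an invariant Borel null set. The following two facts can be found in \cite[Section 8]{KM}. Every Borel probability measure is absolutely continuous with respect to a quasi-invariant one. If $\mu$ is quasi-invariant then, off an invariant null set, it has a Radon--Nikodym cocycle. This is a positive Borel function $\rho_x(y)$ on $\Rel(\cG)$ such that $\rho_x(z)=\rho_x(y)\rho_y(z)$ and
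\begin{equation}\label{eq:mtp}
\int_A\rho_x(W_x)\,d\mu(x)=\int_X|\{x\in A: y\in W_x\}|\,d\mu(y).
\end{equation}
Here $A\subset X$ is Borel, $W_x$ is a subset of the component of $x$ depending on $x$ in a Borel way, and $\rho_x(W)=\sum_{y\in W}\rho_x(y)$ is the \emph{weight} of $W$. Within a component, finiteness of weights and ratios of weights do not depend on $x$.

\subsection{Pruning aperiodic graphs}

In this subsection and in Section \ref{sec:height}, $\cG$ is a locally finite aperiodic Borel graph on $X$ and $\mu$ is quasi-invariant. We discard invariant null sets freely.

Call a Borel family of subgraphs \emph{non-null} if it covers a non-null set of vertices. If each member of a non-null family meets only finitely many others, then Lemma \ref{lem:colour} yields a non-null subfamily of pairwise disjoint members. The same conclusion holds for any non-null family of finite connected subgraphs, since we may first fix their number of vertices.

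The following lemma is a variant of arguments in \cite{CMT} and \cite[Section 2]{CGMT}.

\begin{lemma}\label{lem:prune}
Let $\cK$ be an aperiodic Borel subgraph of $\cG$ with vertex set $B$, and let $\cP\subset\cK$ be a Borel union of pairwise disjoint finite paths. Off a null set, there is an aperiodic Borel forest $\cF$ on $B$ with $\cP\subset\cF\subset\cK$, each of whose components contains at most one line.
\end{lemma}

\begin{proof}
By local finiteness, the aperiodic Borel graphs on $B$ between $\cP$ and $\cK$ are closed under countable decreasing intersections. By exhaustion with respect to $\int_B\deg_{\cF}/\deg_{\cG}\,d\mu$, one of them, $\cF$, is minimal modulo null sets.

If the cycles of $\cF$ formed a non-null family, we could take a non-null disjoint subfamily and delete from each member an edge outside $\cP$, without changing the components. So we may assume that $\cF$ is a forest.

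A tree with two lines has a \emph{branch vertex}, that is, a vertex of degree at least three in its core. Suppose that the branch vertices of $\cF$ form a non-null set. At each of them, $v$, choose a core edge $e_v\notin\cP$. Let $Q_v$ be the path or ray which leaves $v$ along $e_v$ and follows the core up to the next branch vertex, if there is one. Each $Q_v$ meets finitely many others. Take a non-null disjoint subfamily, and delete the corresponding edges $e_v$ from $\cF$.

Removing the edges and inner vertices of the selected $Q_v$ from the core leaves a forest of minimum degree at least two, which is aperiodic. After the deletion of the $e_v$, each inner vertex of a selected $Q_v$ is still joined to this forest or lies on a ray. Every other vertex of an affected tree is still joined to a vertex of the core. So the new graph is aperiodic, contradicting minimality.
\end{proof}

\section{Height functions in Borel graphs}\label{sec:height}

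A \emph{height function} is a Borel map $h\colon X\to\NN$ such that every vertex $x$ has a neighbour $y$ with $h(y)>h(x)$. This section shows that, wherever a subtreeing is not already at hand, a height function exists. Planarity plays no role.

\begin{prop}\label{prop:height}
Let $\cG$ be a locally finite aperiodic Borel graph and let $\mu$ be quasi-invariant. Off a null set, $X$ is the disjoint union of two invariant Borel sets such that $\cG$ has a height function on the first and a subtreeing on the second.
\end{prop}

We will allow the value $\infty$ and then make it rare, using Ekeland's principle \cite{Eke} in the following form. If $\Phi$ is a non-negative continuous function on a non-empty complete metric space $(\Omega,d)$ and $\delta>0$, then some $h\in\Omega$ satisfies $\Phi(h)-\Phi(h')\leq\delta\, d(h,h')$ for all $h'\in\Omega$.

\begin{proof}[Proof of Proposition \ref{prop:height}]
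Let $\Omega$ consist of the Borel maps $h\colon X\to\NN\cup\{\infty\}$, modulo null sets, such that
\begin{enumerate}[(i)]
\item every vertex of finite height has a strictly higher neighbour, and
\item the subgraph induced on $h^{-1}(\infty)$ is aperiodic.
\end{enumerate}
The constant $\infty$ belongs to $\Omega$. The metric $d(h,h')=\mu\{h\neq h'\}$ is complete on $\Omega$: a Cauchy sequence has a subsequence which is eventually constant at every vertex of almost every component, and a failure of (i) or (ii) is witnessed on a finite set. Apply Ekeland's principle to $\Phi(h)=\mu(h^{-1}(\infty))$ with $\delta=1/3$. Fix the resulting $h$, and put $D=h^{-1}(\infty)$.

\begin{claim}\label{claim}
Let $\cF\subset\cG$ be an aperiodic Borel forest with vertex set $B\supset D$, and let $D'$ be the vertex set of its core. Then $\mu(D\setminus D')\leq 2\mu(B\setminus D)$.
\end{claim}

\begin{proof}[Proof of claim]
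Deleting a vertex $x\in B\setminus D'$ from its tree leaves exactly one infinite component. Let $f(x)$ be the $\cF$-neighbour of $x$ in that component, and let $U_x\ni x$ be the finite set of vertices of the tree outside it. Either $f(x)\in D'$ or $U_x\subsetneq U_{f(x)}$. Define $h'=h$ off $B$, $h'=\infty$ on $D'$, and
\[
h'(x)=|U_x|+\max\{h(z): z\notin B \text{ has a $\cG$-neighbour in } U_x\}
\]
for $x\in B\setminus D'$, where $\max\emptyset=0$. Then $h'(f(x))>h'(x)$. A vertex outside $B$ is lower than all its neighbours in $B$, and if it has none then it keeps its old higher neighbour. Hence $h'\in\Omega$.

Put $a=\mu(D\setminus D')$ and $b=\mu(B\setminus D)$. The functions $h$ and $h'$ agree outside these two sets, so $a-b\leq\Phi(h)-\Phi(h')\leq(a+b)/3$. This gives $a\leq 2b$.
\end{proof}

We apply the claim three times.

\medskip\noindent\emph{Step 1: $D$ is a disjoint union of lines.}
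Lemma \ref{lem:prune}, with $\cP$ empty, gives an aperiodic Borel forest $\cL\subset\cG$ on $D$ with at most one line in each component. By the claim with $B=D$, its core covers almost all of $D$. So we may assume that every component of $\cL$ is a line.

\medskip\noindent\emph{Step 2: almost everywhere, the rays of $\cL$ have infinite weight.}
Fix $m\in\NN$. Let $A$ be the set of vertices $x$ at which a ray $R_x\subset\cL$ with $\rho_x(R_x)\leq m$ starts, and choose one such ray for each $x\in A$. By \eqref{eq:mtp}, almost every vertex lies on only finitely many $R_x$. Hence almost every line meeting $A$ contains an inclusion-maximal $R_x$, and it contains at most two. In each such line, choose one of them and delete its first edge. This leaves an aperiodic forest on $D$ whose core misses $A$. So $\mu(A)=0$ by the claim.

\medskip\noindent\emph{Step 3: almost no component of $\cG$ contains two lines of $\cL$.}
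A component with two lines of $\cL$ contains a path $P$ which joins two different lines and has no inner vertex in $D$. From each end-vertex of $P$, follow its line in both directions. By Step 2 we obtain four finite paths adjacent to $P$ and disjoint from it, the \emph{arms}, each at least three times as heavy as $P$.

Suppose that the assertion fails. Then there is a non-null family of pairwise disjoint such configurations. Let $\cP$ be the union of their paths $P$, and let $\beta>0$ be the measure of its vertex set. Apply Lemma \ref{lem:prune} to $\cK=\cL\cup\cP$. We get a forest $\cF\supset\cP$ whose vertex set $B\supset D$ satisfies $\mu(B\setminus D)\leq\beta$. Let $D'$ be the vertex set of its core.

In each configuration, some arm misses $D'$. Indeed, the vertices of an arm have degree two in $\cK$, so a line of $\cF$ which meets the arm runs through it into an end-vertex of $P$. The tree of $\cF$ containing $P$ has at most one line. If this line met all four arms, it would contain both end-vertices of $P$, hence $P$ itself, and it would have degree three at those vertices.

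Now use \eqref{eq:mtp}, with $A$ consisting of one vertex from each configuration. Taking for $W_x$ first an arm that misses $D'$ and then the path $P$, we get $\mu(D\setminus D')\geq3\beta$. This contradicts the claim.

\medskip
On the components that miss $D$, the map $h$ is a height function. Almost every other component contains exactly one line of $\cL$. There we obtain a subtreeing by adding to $\cL$, for each vertex outside $D$, one edge to a neighbour closer to $D$.
\end{proof}

\section{Accessibility and nested cuts}\label{sec:access}

In this section we reduce accessible graphs to graphs with at most one end. The following is all the structure that we need.

\begin{definition}
A \emph{splitting} of a Borel graph $\cG$ on $X$ consists of edge-disjoint Borel graphs $\cH$ and $\cM$ on a standard Borel space $Z$, and a Borel map $s\colon X\to Z$, such that
\begin{enumerate}[(a)]
\item every edge of $\cM$ is a bridge of $\cH\cup\cM$, and
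\item $x$ and $y$ are connected in $\cG$ if and only if $s(x)$ and $s(y)$ are connected in $\cH\cup\cM$.
\end{enumerate}
The components of $\cH$ are the \emph{pieces} of the splitting.
\end{definition}

\begin{lemma}\label{lem:glue}
Given a splitting of $\cG$, if $\Rel(\cH)$ is measure treeable, then so is $\Rel(\cG)$.
\end{lemma}

\begin{proof}
Given $\mu$ on $X$, take $\nu\gg s_*\mu$ quasi-invariant for $\cH\cup\cM$. Restrict to a $\nu$-conull Borel set $Z_0$, invariant for $\cH\cup\cM$, on which $\Rel(\cH)$ has a treeing $\cT$. The graph $\cT\cup\cM$ has the same components as $\cH\cup\cM$. The edges of $\cM$ are still bridges in it, since each edge of $\cT$ can be replaced by a path in $\cH$. So it is acyclic. On the $\mu$-conull set $s^{-1}(Z_0)$, the map $s$ therefore reduces $\Rel(\cG)$ to a Borel treeable relation.
\end{proof}

\begin{prop}\label{prop:split}
A locally finite aperiodic Borel graph $\cG$ with accessible components has a splitting whose pieces are locally finite minors of components of $\cG$ and have at most one end.
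\end{prop}

The proof rests on two lemmas about a single infinite, connected, locally finite graph $G$. Two cuts are \emph{nested} if a side of one is contained in a side of the other, and they \emph{cross} otherwise. A cut is \emph{irreducible} if neither of its sides is a disjoint union of two cuts of smaller order. In particular, both sides of an irreducible cut are connected. Fix $k\in\NN$, let $\cC_k$ be the set of irreducible cuts of order at most $k$, and let $\cN$ be any maximal subset of $\cC_k$ whose members are pairwise nested. By maximality, $\cN$ is closed under complements.

\begin{lemma}\label{lem:cuts}
\begin{enumerate}[(a)]
\item Only finitely many members of $\cC_k$ separate two given vertices, or cross a given cut.
\item If $G$ is $k$-accessible, then any two ends are separated by a member of $\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $B\in\cC_k$ separates $x$ from $y$, then $\partial B$ is an inclusion-minimal set of edges separating them. In any graph there are finitely many such sets of size at most $k$, by induction on $k$: a non-empty one contains an edge $e$ of a fixed path from $x$ to $y$, and the rest of it is a minimal separating set once $e$ is deleted. If $B\in\cC_k$ crosses a cut $A$, then each side of $B$, being connected, contains an edge of $\partial A$. So $B$ separates two of the finitely many vertices incident with $\partial A$.

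(b) Suppose that no member of $\cN$ separates the ends $\omega\neq\omega'$. Among the cuts of least order that separate them, let $A$ cross the fewest members of $\cN$. If a side of $A$ is a disjoint union of two cuts, then one of these separates $\omega$ from $\omega'$. Hence $A\in\cC_k$. As $A\notin\cN$, it crosses some $B\in\cN$, and we may assume that both ends live in $B^*$.

Since $B$ is irreducible, after possibly exchanging $A$ and $A^*$ we have $|\partial(A\cap B)|\geq|\partial B|$. The submodular inequality
\[
|\partial(A\cap B)|+|\partial(A\cup B)|\leq|\partial A|+|\partial B|
\]
shows that $A\cup B$ is also a cut of least order separating $\omega$ from $\omega'$.

Let $C\in\cN$ be nested with $A$. A side of $C$ lies in a side of $A$, and a side of $C$ lies in a side of $B$. These are the same side of $C$, for otherwise a side of $A$ and a side of $B$ would cover $V(G)$, and $A$ and $B$ would be nested. So this side of $C$ lies in a side of $A\cup B$. Thus $A\cup B$ is nested with every such $C$, and also with $B$. This contradicts the choice of $A$.
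\end{proof}

Let $Z$ consist of $\cN$ together with all singletons and their complements. Its members are pairwise nested. For an edge $xy$ of $G$, the members of $Z$ that contain $x$ and not $y$ therefore form a chain, which is finite by Lemma \ref{lem:cuts}(a):
\begin{equation}\label{eq:chain}
\{x\}=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_m=\{y\}^*.
\end{equation}
Let $H$ be the graph on $Z$ which joins $A_i$ to $A_{i+1}^*$, for every such chain and every $i<m$. Let $M$ be the matching on $Z$ which joins each $A$ to $A^*$.

\begin{lemma}\label{lem:pieces}
\begin{enumerate}[(a)]
\item The graph $H\cup M$ is connected, and every edge of $M$ is a bridge of it and does not belong to $H$.
\item Every component of $H$ is a locally finite minor of $G$.
\item If $G$ is $k$-accessible, then every component of $H$ has at most one end.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The chain \eqref{eq:chain} connects $\{x\}$ to each $A_i$ and to $\{y\}$ in $H\cup M$. Every member of $Z$ occurs in some chain, so $H\cup M$ is connected. For $C\in Z$, put
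\[
Z_C=\{A\in Z: A\subsetneq C\text{ or }A^*\subset C\}.
\]
By nestedness, $Z$ is the disjoint union of $Z_C$ and $Z_{C^*}$, and the only edge of $M$ between these sets joins $C^*\in Z_C$ to $C\in Z_{C^*}$.

It remains to see that no edge of $H$ joins some $A\in Z_C$ to some $B\in Z_{C^*}$. For such an edge we would have $A\subsetneq B^*$, with no member of $Z$ strictly in between. Now $A^*\subset C$ would give $B\in Z_C$, and $B^*\subset C^*$ would give $A\in Z_{C^*}$. Hence $A\subsetneq C\subsetneq B^*$, a contradiction.

(b) Let $K$ be a component of $H$ with more than one vertex. It contains no complement of a singleton, as these are isolated in $H$. So its members are connected sets with finite boundary. If $A,B\in K$ are distinct then, by the above, $B\in Z_{A^*}$ and $A\in Z_{B^*}$. If they met, this would force $B\supset A$ and $A\supset B$. So they are disjoint.

Let $xy$ be an edge of $G$ with $x\in A\in K$ and $y\notin A$. Then $A=A_i$ in \eqref{eq:chain} for some $i<m$, and $y$ lies in the $H$-neighbour $A_{i+1}^*$ of $A$. It follows that the members of $K$ partition $V(G)$, and that two of them are adjacent in $H$ exactly when an edge of $G$ joins them. Thus $K$ is obtained from $G$ by contracting these sets, and it is locally finite.

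(c) Suppose that $K$ has a cut with two infinite sides. The union of the members of one side is a cut $W$ of $G$. Pick a vertex in each member of $K$. The vertices picked in $W$ accumulate at an end living in $W$, and those picked in $W^*$ at an end living in $W^*$. Some $C\in\cN$ separates these ends, so both $C$ and $C^*$ meet infinitely many members of $K$. After possibly exchanging $C$ and $C^*$, we have $K\subset Z_{C^*}$. Then each member of $K$ either misses $C$ or contains it, so only one meets $C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Code a cut of a component of $\cG$ by the finite set of oriented edges leaving it. In this way the cuts form a standard Borel space. For each $k$, crossing defines a Borel graph on the irreducible cuts of order at most $k$, which is locally finite by Lemma \ref{lem:cuts}(a). A Borel maximal independent set of this graph provides a family $\cN$ in every component of $\cG$, and hence graphs $H$ and $M$.

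In each component of $\cG$, use the least $k$ for which all components of $H$ have at most one end. It exists by Lemma \ref{lem:pieces}(c). It is a Borel function of the vertex, because having at most one end is a Borel condition in a locally finite Borel graph. Let $\cH$ and $\cM$ be the unions of the resulting graphs $H$ and $M$, and let $s(x)=\{x\}$. By Lemma \ref{lem:pieces}, this is the required splitting.
\end{proof}

\section{Applications to planar graphs}\label{sec:planar}

We now prove the theorems of the introduction. The next proposition is the only place where a minor has to be excluded. No measure is involved in it.

\begin{prop}\label{prop:greedy}
Let $\cG$ be a locally finite Borel graph whose components are one-ended and have no $K_{3,3}$ minor. If $\cG$ has a height function $h$, then it has a subtreeing.
\end{prop}

\begin{proof}
Call a path \emph{$v$-low} if it avoids the vertex $v$ and all its vertices have height at most $h(v)$. Whenever two neighbours $a,b$ of $v$ are joined by a $v$-low path, choose one, $P(v,a,b)$, with as few vertices of height $h(v)$ as possible. Let $S(v)$ be the finite set consisting of the neighbours of $v$ and the vertices of these paths, and let $c$ be given by Lemma \ref{lem:colour}.

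Write $u\prec v$ if $(h(u),c(u))$ is lexicographically smaller than $(h(v),c(v))$. This partial order is well-founded, and $v$ is comparable with every element of $S(v)$. Let $\cG_{\prec v}$ be the subgraph induced on $\{u: u\prec v\}$. Let every vertex $v$ pick one edge to each component of $\cG_{\prec v}$ in which it has a neighbour, and let $\cT$ be the Borel graph of all picked edges.

The end-vertices of every edge $av$ of $\cG$, with $a\prec v$, are connected in $\cT$. This follows by induction on $v$, since $v$ picks an edge to the component of $a$ in $\cG_{\prec v}$, and the induction hypothesis applies to all edges of that component. So $\cT$ has the same components as $\cG$.

Suppose that $\cT$ has a cycle $C$. Let $v$ be a $\prec$-maximal vertex of $C$, let $a,b$ be its neighbours on $C$, and put $n=h(v)$. Both $va$ and $vb$ were picked by $v$, so $a$ and $b$ lie in different components of $\cG_{\prec v}$. The path $C-v$ is $v$-low, so $P=P(v,a,b)$ is defined. As $P$ cannot lie in $\cG_{\prec v}$, it has a vertex $u\succ v$. Then $h(u)=n$ and $u\notin C$.

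The path $C-v$ goes from one component of $P-u$ to the other and avoids $u$. So it has a subpath $Q$, with no inner vertex on $P$, from a vertex $p$ in the component of $a$ to a vertex $q$ in the component of $b$. Replacing $pPq$ by $Q$ in $P$ gives a $v$-low path from $a$ to $b$ which avoids $u$. By the choice of $P$, some inner vertex $w$ of $Q$ has height $n$.

We now have three internally disjoint paths from $p$ to $q$, namely
\[
pPq,\qquad pPa\,v\,bPq,\qquad Q,
\]
which contain $u$, $v$ and $w$, respectively, as inner vertices. Their union $\Theta$ has no vertex higher than $n$. Each of $u,v,w$ has height $n$ and starts a ray along which $h$ strictly increases. After their first vertices these rays avoid $\Theta$, so they lie in the unique infinite component $W$ left by deleting $\Theta$ from its component of $\cG$. Thus each of $u,v,w$ has a neighbour in $W$ and in both components of $\Theta-\{u,v,w\}$. This is a $K_{3,3}$ minor, a contradiction.
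\end{proof}

\begin{theorem}\label{thm:oneend}
Let $\cG$ be a locally finite Borel graph whose components have at most one end and no $K_{3,3}$ minor. For every Borel probability measure $\mu$, the graph $\cG$ has a subtreeing on an invariant $\mu$-conull Borel set.
\end{theorem}

\begin{proof}
We may assume that $\mu$ is quasi-invariant. Choose a spanning tree in each finite component. On the infinite components, apply Proposition \ref{prop:height} and then Proposition \ref{prop:greedy}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cG$ be a locally finite Borel graph whose components are accessible and have no $K_{3,3}$ minor. Then $\Rel(\cG)$ is measure treeable. In particular, this holds if the components are accessible and planar.
\end{theorem}

\begin{proof}
The finite components have a subtreeing, so we may assume that $\cG$ is aperiodic. The pieces of the splitting in Proposition \ref{prop:split} are locally finite and have at most one end. Being minors of components of $\cG$, they have no $K_{3,3}$ minor. Apply Theorem \ref{thm:oneend} to $\cH$, and then Lemma \ref{lem:glue}.
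\end{proof}

Finally, we recall the data provided by \cite[Definition 4.1]{J}. If $\cG$ is \emph{Borel $\cP_1$-accessible}, then each of its components is given a tree decomposition $(T,(V_t)_{t\in V(T)})$ in which adjacent parts have finite non-empty intersection. The pairs $(x,t)$ with $x\in V_t$, taken over all components, form a standard Borel space $Z$. The projection $Z\to X$ is Borel and countable-to-one, and equality and adjacency of second coordinates are Borel relations on $Z$. Moreover, there is a Borel graph $\cH$ on $Z$ whose components have the sets $V_t\times\{t\}$ as vertex sets, are locally finite and planar, and have at most one end. The graph $\cG$ itself need not be planar or accessible.

\begin{theorem}\label{thm:P1}
If $\cG$ is Borel $\cP_1$-accessible, then $\Rel(\cG)$ is measure treeable.
\end{theorem}

\begin{proof}
Fix a Borel linear order on $X$. For each edge $tt'$ of one of the trees $T$, let $x$ be the least element of $V_t\cap V_{t'}$, and join $(x,t)$ to $(x,t')$ in $\cM$. Contracting the components of $\cH$ turns $\cH\cup\cM$ into the disjoint union of the trees $T$. So the edges of $\cM$ are bridges, and exactly one component of $\cH\cup\cM$ lies over each component of $\cG$. Choose in a Borel way a point $s(x)\in Z$ over the component of each $x\in X$. This is a splitting of $\cG$, and Theorem \ref{thm:oneend} and Lemma \ref{lem:glue} apply.
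\end{proof}

\begin{thebibliography}{99}

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm, \emph{Uniform spanning forests}, Ann. Probab. \textbf{29} (2001), 1--65.

\bibitem{BGJT} M.~Bowen, A.~Gir\~ao, H.~Jard\'on-S\'anchez and G.~Terlov, \emph{Measurable one-ended spanning trees}, arXiv:2509.15000.

\bibitem{CGMT} C.~T.~Conley, D.~Gaboriau, A.~S.~Marks and R.~D.~Tucker-Drob, \emph{One-ended spanning subforests and treeability of groups}, arXiv:2104.07431.

\bibitem{CMT} C.~T.~Conley, A.~S.~Marks and R.~D.~Tucker-Drob, \emph{Brooks' theorem for measurable colorings}, Forum Math. Sigma \textbf{4} (2016), e16.

\bibitem{DD} W.~Dicks and M.~J.~Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{Die} R.~Diestel, \emph{Graph theory}, 3rd ed., Springer, 2005.

\bibitem{Eke} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

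\bibitem{Ish1} H.~Ishikura, \emph{Decomposition of Borel graphs and cohomology}, arXiv:2504.17831.

\bibitem{Ish2} H.~Ishikura, \emph{Tracks on planar complexes and soficity}, arXiv:2606.08279.

\bibitem{JKL} S.~Jackson, A.~S.~Kechris and A.~Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. \textbf{2} (2002), 1--80.

\bibitem{J} H.~Jard\'on-S\'anchez, \emph{Applications of tree decompositions and accessibility to treeability of Borel graphs}, arXiv:2308.13087.

\bibitem{Kec} A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{KM} A.~S.~Kechris and B.~D.~Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Mathematics 1852, Springer, 2004.

\bibitem{KST} A.~S.~Kechris, S.~Solecki and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem{Kro} B.~Kr\"on, \emph{Cutting up graphs revisited -- a short proof of Stallings' structure theorem}, Groups Complex. Cryptol. \textbf{2} (2010), 213--221.

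\bibitem{Sol} O.~Sol\'e-Pi, \emph{Minor-excluded graphs and soficity}, arXiv:2508.06731.

\bibitem{TW} C.~Thomassen and W.~Woess, \emph{Vertex-transitive graphs and accessibility}, J. Combin. Theory Ser. B \textbf{58} (1993), 248--268.

\bibitem{Tim} \'A.~Tim\'ar, \emph{Unimodular random one-ended planar graphs are sofic}, Combin. Probab. Comput. \textbf{32} (2023).

\bibitem{Tse} A.~Tserunyan, \emph{A descriptive construction of trees and Stallings' theorem}, arXiv:1805.09506.

\end{thebibliography}

\end{document}
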